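\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\hypersetup{linkcolor=black,citecolor=black}
\numberwithin{equation}{section}

\newcommand{\BE}{\mathbb{E}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RU}{\mathrm{U}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Conf}{Conf}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prb}[thm]{Problem}

\begin{document}

\title[Meijer $G$-kernel processes and gamma factors]
{Rigidity and Tolerance of the Meijer $G$-Kernel Processes and Invariants of Gamma Factors}
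\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a product $\Phi$ of gamma functions, the generalized Hankel transform with Mellin multiplier
$\Phi(s)/\Gamma(-s)$ defines a determinantal point process on the half-line, whose kernel is in general
not Hermitian. Examples are the Meijer $G$-kernel processes, which describe the smallest singular values
of products of complex Ginibre matrices, and the hard edge limits of the Muttalib--Borodin ensembles.
We solve the rigidity and tolerance problem of Ghosh and Peres for all of these processes. The
configuration outside a bounded set determines the number of points inside, and the conditional law of
those points is equivalent to Lebesgue measure. We also prove that two such processes are mutually
absolutely continuous if their gamma factors share three invariants, and mutually singular otherwise.
In particular, the measure class of the Meijer $G$-kernel process with parameters $\nu_1,\dots,\nu_M$
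depends exactly on $M$ and $\nu_1+\dots+\nu_M$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-I}

Let $\Conf$ be the space of locally finite point configurations on $[0,\infty)$, with the vague topology.
Let $M\geq1$ and $\nu_1,\dots,\nu_M\geq0$ be integers, put $\nu_0=0$, and multiply $M$ independent complex
Ginibre matrices of sizes $(n+\nu_j)\times(n+\nu_{j-1})$. The squared singular values of the product form a
determinantal process (\cite{AIK13}). A. Kuijlaars and L. Zhang (\cite{KZ14}) show that, after the points
are multiplied by $n$, the correlation kernel converges to the {\bf Meijer $G$-kernel}
\begin{equation}\label{Meijer}
\int_0^1 G^{1,0}_{0,M+1}\Big(\begin{matrix}-\\0,-\nu_1,\dots,-\nu_M\end{matrix}\,\Big|\,tx\Big)\,
G^{M,0}_{0,M+1}\Big(\begin{matrix}-\\ \nu_1,\dots,\nu_M,0\end{matrix}\,\Big|\,ty\Big)\ud t .
\end{equation}
For $M=1$ this is the Bessel kernel, and for $M=2$ it first appeared in the Cauchy two-matrix model
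(\cite{BGS14}). For an infinite point process of this kind, the basic questions on conditioning are those
of S. Ghosh and Y. Peres (\cite{GP17}) and of G. Olshanski (\cite{O11}).

\begin{prb}[Rigidity and Tolerance]\label{prb}
Let $X$ be a random configuration and $B$ a bounded Borel set.
\begin{enumerate}
\item Is $\#(X\cap B)$ almost surely a measurable function of $X\setminus B$?
\item If so, is the conditional law of $X\cap B$, given $X\setminus B$, equivalent to Lebesgue measure on
$B^m$, where $m=\#(X\cap B)$?
\item Is the law of $X$ quasi-invariant under compactly supported diffeomorphisms?
\end{enumerate}
\end{prb}

Here two measures are called equivalent if they have the same null sets. A process with the first
property for every $B$ is called {\bf number rigid}.

The first two questions are answered in \cite{GP17} for the Ginibre process, and rigidity of the sine
process is due to Ghosh (\cite{G15}). For the Bessel process, A. Bufetov answers all three
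(\cite{Bu16}, \cite{Bu18}, \cite{Bu20}). His arguments, and their extension in \cite{CG21}, concern
kernels of orthogonal projections. Outside the Hermitian setting, Bufetov and Y. Qiu treat certain
$J$-Hermitian kernels (\cite{BQ18}), and S. Berezin has recently obtained rigidity for the critical
process (\cite{Be26}), which arises when the number of factors grows in proportion to the matrix size
(\cite{LWW23}). To our knowledge, Problem \ref{prb} has remained open for \eqref{Meijer} with any
$M\geq2$, and for A. Borodin's hard edge process (\cite{Bo99}) with any parameter $\theta\neq1$.

This paper answers all three questions for a class that contains both families, and decides when two
processes of the class are equivalent. We call a function $\Phi$ {\bf admissible} if
\begin{equation}\label{Phi}
\Phi(s)=\Phi(0)\,e^{\sigma s^2/2+\delta s}\prod_{k}\frac{e^{s/b_k}}{1+s/b_k},
\qquad 0<b_1\leq b_2\leq\cdots,\qquad \sum_k b_k^{-2}<\infty,
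\end{equation}
where $\Phi(0)>0$, $\sigma\geq0$, $\delta\in\BR$, and the sequence $(b_k)$ is infinite if $\sigma=0$.
Choose $\eta\in(0,1]$ with $2\eta\leq b_k$ for all $k$. Let $\CC$ be the contour that comes along the ray
$\arg s=-3\pi/4$ to $-\eta-i\eta$, goes vertically to $-\eta+i\eta$, and leaves along the ray
$\arg s=3\pi/4$. Put
\[
J_\Phi(x):=\sum_{k\geq0}\frac{(-x)^k}{k!\,\Phi(k)},\qquad
\widetilde J_\Phi(y):=\frac1{2\pi i}\int_\CC\frac{\Phi(s)}{\Gamma(-s)}\,y^{-s-1}\ud s,
\]
and define the {\bf $\Phi$-kernel} by
\begin{equation}\label{KPhi}
K_\Phi(x,y):=\int_0^1J_\Phi(tx)\,\widetilde J_\Phi(ty)\ud t .
\end{equation}
Kernels of this shape are hard edge limits of P\'olya ensembles (\cite{Ki22}). By Proposition
\ref{prp:limit}, $K_\Phi$ is the correlation kernel of a determinantal process, whose law we denote by
$\BP_\Phi$. Multiplying $\Phi$ by $Q^s$ dilates the configuration by $Q$.

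We call an admissible $\Phi$ {\bf regular} if $\sigma=0$ and there are $d>0$ and $\xi\in\BR$ with
\begin{equation}\label{regular}
\sum_k(t-b_k)_+=\frac d2\,t^2-\xi t+O(1)\qquad(t\geq0).
\end{equation}
In that case there is a number $q>0$ such that
\begin{equation}\label{Stirling}
\frac{\Phi'}{\Phi}(s)=d\log s+\log q+\frac\xi s+O(|s|^{-2})\qquad(\Re s\geq1)
\end{equation}
by Lemma \ref{lem:regular}, and we call $(d,q,\xi)$ the {\bf invariants} of $\Phi$. Every gamma factor
$Q^s\prod_j\Gamma(\lambda_js+\mu_j)$ with $Q,\lambda_j,\mu_j>0$ is regular, with
\begin{equation}\label{invariants}
d=\sum_j\lambda_j,\qquad q=Q\prod_j\lambda_j^{\lambda_j},\qquad \xi=\sum_j\Big(\mu_j-\frac12\Big).
\end{equation}
Up to normalization, these are the degree, the conductor and the $\xi$-invariant familiar from functional
equations of $L$-functions (\cite{KP00}).

The choice $\Phi(s)=\prod_{j=1}^M\Gamma(s+\nu_j+1)$, for any real $\nu_j>-1$, gives \eqref{Meijer}. The choice
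$\Phi(s)=\Gamma((s+\alpha+1)/\theta)$, for $\alpha>-1$ and $\theta>0$, gives Borodin's process. The function
$e^{\sigma s^2/2}$ is admissible but not regular, and gives the critical process after a change of variable.

\begin{thm}[Local Structure of $\BP_\Phi$]\label{thm:main}
Let $\Phi$ be admissible.
\begin{enumerate}
\item The process $\BP_\Phi$ is number rigid.
\item Assume that $\Phi$ is regular. Put $\theta=1/d$, and let $\kappa_-$ and $\kappa_+$ be the infimum and
the supremum of the bounded sequence $b_k-(k-1)\theta-1$. Let $B\subset(0,\infty)$ be a bounded Borel set.
Almost surely, the conditional law of $X\cap B$ given $Y=X\setminus B$ has a symmetric density on $B^m$ of
the form $g_Y(x)W(x;Y)$, where $m=\#(X\cap B)$ and
\begin{equation}\label{W}
W(x;Y):=\prod_{i<j}|x_i-x_j|\,|x_i^\theta-x_j^\theta|\cdot
\prod_{i=1}^m\prod_{y\in Y}\Big|1-\frac{x_i}y\Big|\,\Big|1-\frac{x_i^\theta}{y^\theta}\Big| .
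\end{equation}
The product converges absolutely. The function $g_Y$ is strictly positive, and
\begin{equation}\label{Lambda}
\frac{g_Y(x)}{g_Y(x')}\leq\Lambda(x,x'):=\prod_{i=1}^m
\max\big\{(x_i/x_i')^{\kappa_-},\,(x_i/x_i')^{\kappa_+}\big\}.
\end{equation}
In particular, the conditional law is equivalent to Lebesgue measure on $B^m$.
\item If $\Phi$ is regular, then $\BP_\Phi$ is quasi-invariant under every compactly supported
diffeomorphism of $(0,\infty)$.
\item If $\Phi$ and $\Psi$ are regular, then $\BP_\Phi$ and $\BP_\Psi$ are equivalent when $\Phi$ and $\Psi$
have the same invariants, and mutually singular when they do not.
\end{enumerate}
\end{thm}

For Borodin's process we have $\kappa_-=\kappa_+=\alpha$. Then $g_Y$ is a constant multiple of
$\prod_ix_i^\alpha$, and Part (2) gives the conditional law exactly. For a general regular $\Phi$ we obtain
the deterministic bound \eqref{Lambda}, but no closed formula for $g_Y$. Part (4) and \eqref{invariants}
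have the following consequence.

\begin{cor}\label{cor:Meijer}
The Meijer $G$-kernel processes with parameters $(\nu_1,\dots,\nu_M)$ and $(\nu'_1,\dots,\nu'_{M'})$ are
equivalent if $M=M'$ and $\sum_j\nu_j=\sum_j\nu_j'$. In all other cases they are mutually singular.
\end{cor}

Thus one infinite sample determines $M$ and $\sum_j\nu_j$, but no test can distinguish, for instance,
$(\nu_1,\nu_2)=(0,2)$ from $(1,1)$ with certainty. Kuijlaars and D. Stivigny (\cite{KS14}) observe that
Borodin's process with $\theta=1/M$ is a dilated Meijer $G$-kernel process with special fractional
parameters. Part (4) shows that the process of {\sl every} product of $M$ Ginibre matrices is equivalent to
a dilation of such a Borodin process.

In Section \ref{sec-model} we obtain $\BP_\Phi$ as a limit of the {\sl exponentials} of the eigenvalues of
a single Gaussian matrix $\Xi\Xi^*$, namely the generalized Wishart matrix of Borodin and S. P\'ech\'e
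(\cite{BP08}). The poles of $\Phi$ label the columns of $\Xi$. In Section \ref{sec-rigid} we bound the
variance of a linear statistic by the response of the spectrum to a shift of all the poles. A shift by one
amounts to deleting a row of $\Xi$ and adding another, so interlacing controls this response. This proves
Part (1). Section \ref{sec-zeta} computes the Mellin transform of the intensity:
\[
\BE_\Phi\sum_{x\in X}x^{-z}=\frac{\sin\pi z}{\pi z}\sum_{k\geq0}\frac{\Gamma(k+1-z)\,\Phi(k-z)}{k!\,\Phi(k)}.
\]
The location and residue of its pole, and its value at $z=0$, determine $(d,q,\xi)$. Parts (2) and (3) are
proved in Section \ref{sec-cond}, and Part (4) in Section \ref{sec-equiv}.

For an orthogonal projection kernel, the variance of $\sum_{x\in X}f(x)$ is
$\frac12\iint|f(x)-f(y)|^2|K(x,y)|^2\ud x\ud y$, and \cite{Bu16} estimates this integral from the
asymptotics of $K$. Our method needs no large-argument asymptotics of $K_\Phi$, and this is why Part (1)
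holds for every admissible $\Phi$. It does rely on the Harish-Chandra--Itzykson--Zuber formula, so it does
not cover products of real or quaternionic matrices.

\section{$\Phi$-Kernels and a Gaussian Matrix Model}\label{sec-model}

\subsection{The finite ensembles}\label{ssec-finite}
Let $N\geq2$ and $\beta\in(0,\infty)^N$. Let $\Xi$ be an $N\times N$ matrix of independent centered,
rotation invariant complex Gaussian entries with
\[
\BE|\Xi_{ik}|^2=1/c_{ik},\qquad c_{ik}:=i-1+\beta_k .
\]
Let $u_1\geq\dots\geq u_N$ be the eigenvalues of $H:=\Xi\Xi^*$. With $a=(0,1,\dots,N-1)$, the density of
$\Xi$ is proportional to
\begin{equation}\label{density}
\exp\big(-\tr(\diag(a)\,\Xi\Xi^*)-\tr(\diag(\beta)\,\Xi^*\Xi)\big).
\end{equation}
Write $\Delta(v)=\prod_{i<j}(v_j-v_i)$. The Harish-Chandra--Itzykson--Zuber formula (\cite{IZ80}) reads
\begin{equation}\label{HCIZ}
I(\beta;v):=\int_{\RU(N)}e^{\tr(\diag(\beta)U\diag(v)U^*)}\ud U
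=\Big(\prod_{j=1}^{N-1}j!\Big)\frac{\det[e^{\beta_kv_j}]}{\Delta(\beta)\Delta(v)} .
\end{equation}
The function $I$ is positive and real analytic on $\BR^N\times\BR^N$. By the singular value decomposition,
the unordered eigenvalues have a density on $(0,\infty)^N$ proportional to
\begin{equation}\label{eigen}
\Delta(u)^2\,I(a;-u)\,I(\beta;-u),
\end{equation}
as in \cite{BP08}. Fix $\delta\in\BR$, and define
\begin{equation}\label{XN}
\tau:=\log N+\delta+\sum_{k=1}^N\frac1{\beta_k},\qquad X_N:=\{e^{\tau-u_1},\dots,e^{\tau-u_N}\}.
\end{equation}
We also put $R_N:=E_N\Phi_N$, where
\[
E_N(s):=-sN^s\prod_{i=1}^{N-1}\Big(1-\frac si\Big),\qquad
\Phi_N(s):=e^{\delta s}\prod_{k=1}^N\frac{e^{s/\beta_k}}{1+s/\beta_k}.
\]
By Gauss's product formula, $E_N(s)\to1/\Gamma(-s)$ as $N\to\infty$.

\begin{lem}\label{lem:finite}
Assume that $\beta_k\geq2\eta$ for all $k$. Then $X_N$ is determinantal on $(0,e^\tau)$ with kernel
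\[
K_N(x,y)=\sum_{k=0}^{N-1}x^kQ_k(y),\qquad
Q_k(y):=\frac1{2\pi i}\int_\CC\frac{R_N(s)}{R_N'(k)(s-k)}\,y^{-s-1}\ud s .
\]
Moreover, for $\Re s>-2\eta$,
\begin{equation}\label{MellinQ}
\int_0^{e^\tau}Q_k(y)\,y^s\ud y=\frac{R_N(s)}{R_N'(k)(s-k)} .
\end{equation}
\end{lem}

\begin{proof}
By continuity in $\beta$, we may assume that the $\beta_l$ are distinct. By \eqref{HCIZ} and \eqref{eigen},
the density of $X_N$ is proportional to $\det[x_j^{i-1}]\det[x_j^{\beta_l-1}]$.

The function $e^{-\tau s}R_N(s)/(s-k)$ is rational and vanishes at infinity, and its only poles are simple
poles at the points $-\beta_l$. Expand it in partial fractions and close $\CC$ on the left. This shows that
$Q_k$ is a linear combination of the functions $y^{\beta_l-1}$ on $(0,e^\tau)$, and that \eqref{MellinQ}
holds. At $s=l\in\{0,\dots,N-1\}$, the right-hand side of \eqref{MellinQ} equals $1$ if $l=k$ and $0$
otherwise. So the $Q_k$ are biorthogonal to the monomials, and $K_N$ is the standard kernel of a
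biorthogonal ensemble (\cite{Bo99}).
\end{proof}

\subsection{The hard edge limit}\label{ssec-limit}
From now on $\beta$ depends on $N$.

\begin{prp}[Hard Edge Limit]\label{prp:limit}
Assume that $\beta_k\geq2\eta$ and $\sum_k\beta_k^{-2}\leq A$ for all large $N$.
\begin{enumerate}
\item For each $T\geq1$ there is a constant $C$ such that $|K_N(x,y)|\leq Cy^{\eta-1}$ for all
$x,y\in(0,T]$ and all large $N$.
\item Suppose also that $\Phi_N\to\Phi/\Phi(0)$ pointwise off $(-\infty,-2\eta]$, with $\Phi$ admissible.
Then $X_N$ converges in law in $\Conf$ to a determinantal process with kernel $K_\Phi$. The $k$-point
correlation functions converge in $L^1((0,T]^k)$ for all $k$ and $T$.
\end{enumerate}
\end{prp}

\begin{proof}
Let $w=re^{\pm3\pi i/4}$ with $r>0$. Then
\[
|1-w|^2=1+\sqrt2\,r+r^2\leq e^{\sqrt2r},\qquad |1+w|^2=1-\sqrt2\,r+r^2\geq e^{-\sqrt2r}.
\]
Hence, on the two rays of $\CC$, each factor $(1-s/i)e^{s/i}$ and each factor
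$e^{s/\beta_k}/(1+s/\beta_k)$ has modulus at most $1$. Write $h_n=\sum_{i\leq n}1/i$, so that
$|h_{N-1}-\log N|\leq1$. Keeping only the factors with $i\leq n$, we find for $N>n$ that
\[
|R_N(s)|\leq(1+|s|)^{n+1}\exp\big(-(h_n-1-|\delta|)\,|\Re s|\big)
\]
on the rays. Fix $n$ with $h_n\geq2+|\delta|+\log T$. On the vertical segment of $\CC$ we have
$|s/\beta_k|\leq1/\sqrt2$, so $R_N$ is bounded there in terms of $\delta$ and $A$. Therefore
$|R_N(s)|T^{|\Re s|}$ has an integrable majorant on $\CC$ that does not depend on $N$.

On $\CC$ we also have $|s-k|\geq\eta$ and $|y^{-s-1}|\leq y^{\eta-1}T^{|\Re s|}$. Finally,
\[
|R_N'(k)|=N^k\binom{N-1}k^{-1}\Phi_N(k)\geq k!\,e^{\delta k}.
\]
These bounds prove Part (1). In the situation of Part (2), they allow dominated convergence in the sum and
in the integral, and we obtain
\[
K_N(x,y)\longrightarrow\sum_{k\geq0}\frac{(-x)^k}{k!\,\Phi(k)}\cdot\frac1{2\pi i}
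\int_\CC\frac{\Phi(s)}{\Gamma(-s)}\,\frac{y^{-s-1}}{k-s}\ud s .
\]
The limit is $K_\Phi(x,y)$, since $1/(k-s)=\int_0^1t^{k-s-1}\ud t$.

By Hadamard's inequality, the $k$-point correlation function of $X_N$ is at most
$k^{k/2}C^k\prod_jx_j^{\eta-1}$ on $(0,T]^k$. So the correlation functions converge in $L^1$, and the laws
of $X_N$ are tight. Every limit point has the limiting correlation functions, and by the same bound these
determine its Laplace functional.
\end{proof}

Every admissible $\Phi$ arises in this way, with $\delta$ as in \eqref{Phi}. If $\sigma=0$, we take
$\beta=(b_1,\dots,b_N)$. If $\sigma>0$, let $N'$ be the smaller of $\lfloor N/2\rfloor$ and the length of
$(b_k)$, and take $\beta_k=b_k$ for $k\leq N'$ and $\beta_k=((N-N')/\sigma)^{1/2}$ for $k>N'$. We refer to
this choice as the {\bf model of $\Phi$}. Note that $\BP_\Phi$ almost surely has no point at any prescribed
location, including $0$.

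\section{Variance and Number Rigidity}\label{sec-rigid}

In this section $\Phi$ is admissible, and $\Xi$ is the matrix in the model of $\Phi$.

\subsection{Two lemmas on the matrix model}\label{ssec-lemmas}
For $N\times N$ matrices put
\[
\langle Z,Z'\rangle:=\Re\sum_{i,k}\overline{Z_{ik}}\,Z'_{ik}/c_{ik}.
\]
The eigenvalues of $H$ are almost surely simple. Let $p_j$ be the spectral projection for $u_j$, and put
$\Xi_j=p_j\Xi$. Define a finite positive measure on $(0,\infty)$ by
\[
\omega(D):=\BE\sum_j\mathbf 1_D(u_j)\,\langle\Xi_j,\Xi_j\rangle .
\]
For $\varepsilon>-2\eta$, let $\Xi^\varepsilon$ be the matrix with entries
$(c_{ik}/(c_{ik}+\varepsilon))^{1/2}\,\Xi_{ik}$. It is the Gaussian matrix with parameters
$\beta_k+\varepsilon$. Put $H^\varepsilon=\Xi^\varepsilon(\Xi^\varepsilon)^*$ and
$m_\varphi(\varepsilon):=\BE\tr\varphi(H^\varepsilon)$.

\begin{lem}\label{lem:Poincare}
For any real $\varphi\in C^1(\BR)$ with bounded derivative,
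\[
\Var\tr\varphi(H)\leq2\int(\varphi')^2\ud\omega,\qquad m_\varphi'(0)=-\int\varphi'\ud\omega .
\]
\end{lem}

\begin{proof}
The differential of $\tr\varphi(\Xi\Xi^*)$ is
$2\Re\sum_{i,k}\overline{(\varphi'(H)\Xi)_{ik}}\ud\Xi_{ik}$. The real and imaginary parts of $\Xi_{ik}$ have
variance $1/(2c_{ik})$. Recall the Gaussian Poincar\'e inequality
$\Var F\leq\sum_l\Var(t_l)\,\BE(\partial_lF)^2$ for a function $F$ of independent real Gaussian variables
$t_l$ (see \cite{PS11} for its use with linear statistics). This inequality and the chain rule give
\begin{equation}\label{P-1}
\Var\tr\varphi(H)\leq2\,\BE\langle\varphi'(H)\Xi,\varphi'(H)\Xi\rangle,\qquad
m_\varphi'(0)=-\BE\langle\varphi'(H)\Xi,\Xi\rangle .
\end{equation}

For any signs $\epsilon_j=\pm1$, consider the map $\Xi\mapsto\sum_j\epsilon_j\Xi_j$. In terms of the
singular value decomposition $\Xi=U\diag(\sqrt{u_j})V^*$, it replaces $U$ by $U\diag(\epsilon_j)$, so it
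preserves Lebesgue measure. It also fixes both $\Xi\Xi^*$ and $\Xi^*\Xi$. By \eqref{density}, it preserves
the law of $\Xi$. Hence
\[
\BE\big[F(u_1,\dots,u_N)\langle\Xi_j,\Xi_l\rangle\big]=0\qquad(j\neq l)
\]
for every bounded measurable $F$. Now substitute $\varphi'(H)\Xi=\sum_j\varphi'(u_j)\Xi_j$ and
$\Xi=\sum_l\Xi_l$ in \eqref{P-1}. Only the diagonal terms remain, and they give the lemma.
\end{proof}

\begin{lem}\label{lem:omega}
There is a constant $C$ such that $\omega([\tau-n,\infty))\leq Cn$ for all $n\geq1$ and all large $N$.
\end{lem}

\begin{proof}
Choose a convex nondecreasing $\varphi\in C^1(\BR)$ with $\varphi'=1$ on $[\tau-n,\infty)$ and
$0\leq\varphi(u)\leq(u-\tau+n+1)_+$. By Lemma \ref{lem:Poincare}, we have
$\omega([\tau-n,\infty))\leq-m_\varphi'(0)$.

We first show that $m_\varphi$ is convex and nonincreasing. The map $Z\mapsto ZZ^*$ is convex for the order
of Hermitian matrices, and $\tr\varphi$ is convex and nondecreasing on Hermitian matrices. Hence
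$F(Z):=\tr\varphi(ZZ^*)$ is convex. Let $(\gamma_{ik})$ be independent standard complex Gaussian variables.
The function
\[
(t_{ik})\longmapsto\BE\,F\big((t_{ik}\gamma_{ik})_{i,k}\big)
\]
is convex on $\BR^{N\times N}$ and even in each coordinate. So it is nondecreasing in each coordinate on the
positive orthant. We obtain $m_\varphi$ by substituting $t_{ik}=(c_{ik}+\varepsilon)^{-1/2}$, which is convex
and decreasing in $\varepsilon$. This proves the claim. As $\eta\leq1$, it follows that
\begin{equation}\label{O-1}
-\eta\,m_\varphi'(0)\leq m_\varphi(-\eta)-m_\varphi(0)\leq m_\varphi(-\eta)-m_\varphi(1-\eta).
\end{equation}

Since $c_{i+1,k}=c_{ik}+1$, the last $N-1$ rows of $\Xi^{-\eta}$ have the same law as the first $N-1$ rows of
$\Xi^{1-\eta}$. Thus $H^{-\eta}$ and $H^{1-\eta}$ have principal submatrices of size $N-1$ with a common law.
Let $v_1\geq\dots\geq v_{N-1}$ be the eigenvalues of such a submatrix, and let $u_j^-$ be those of
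$H^{-\eta}$. Two applications of Cauchy interlacing give
\[
m_\varphi(1-\eta)\geq\BE\sum_{j=1}^{N-1}\varphi(v_j)\geq\BE\sum_{j=2}^{N}\varphi(u_j^-)
=m_\varphi(-\eta)-\BE\,\varphi(u_1^-).
\]
So the right-hand side of \eqref{O-1} is at most $n+1+\BE(u_1^--\tau)_+$.

It remains to bound the last expectation. The parameters $\beta_k-\eta$ satisfy the hypothesis of
Proposition \ref{prp:limit} with $\eta/2$ and $4A$. Their centering $\tau^-$, defined as in \eqref{XN},
satisfies $0\leq\tau^--\tau\leq2\eta A$. By Part (1) of that proposition,
\[
\BE(u_1^--\tau^-)_+\leq C\int_0^1\log(1/x)\,x^{\eta/2-1}\ud x<\infty,
\]
uniformly for large $N$.
\end{proof}

\subsection{Rigidity}\label{ssec-rigid}
By a {\bf test function} we mean a complex-valued $f\in C^1([0,\infty))$ that is constant near $0$ and
vanishes for large $x$. Put $S(f):=\sum_{x\in X}f(x)$, and define
\[
w_0:=\sup_{x>0}|xf'(x)|,\qquad w_n:=\sup_{x\geq e^n}|xf'(x)|\quad(n\geq1),\qquad
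\|f\|^2:=\sum_{n\geq0}w_n^2 .
\]

\begin{thm}[Variance Bound]\label{thm:variance}
For any admissible $\Phi$, there is a constant $C$ such that $\Var_\Phi S(f)\leq C\|f\|^2$ for all test
functions $f$.
\end{thm}

\begin{proof}
We may assume that $f$ is real. Apply Lemma \ref{lem:Poincare} to $\varphi(u)=f(e^{\tau-u})$, for which
\[
\varphi'(u)^2\leq\sum_{n\geq0}(w_n^2-w_{n+1}^2)\,\mathbf 1_{[\tau-n-1,\infty)}(u).
\]
By Lemma \ref{lem:omega}, the variance of $\sum_{x\in X_N}f(x)$ is at most
\[
2C\sum_{n\geq0}(n+1)(w_n^2-w_{n+1}^2)=2C\|f\|^2 .
\]
The first two moments converge as $N\to\infty$, by Proposition \ref{prp:limit}.
\end{proof}

\begin{cor}[Number Rigidity]\label{cor:rigid}
Part (1) of Theorem \ref{thm:main} holds.
\end{cor}

\begin{proof}
We use the argument of \cite{GP17}. Fix $\chi\in C^1(\BR)$ with $0\leq\chi\leq1$, equal to $1$ on
$(-\infty,1]$ and to $0$ on $[2,\infty)$. The test function $f_L(x)=\chi(L^{-1}\log x)$ has
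$\|f_L\|^2=O(1/L)$, and it equals $1$ on $B$ for large $L$. Then
\[
\#(X\cap B)=\big(S(f_L)-\BE_\Phi S(f_L)\big)+\Big(\BE_\Phi S(f_L)-\sum_{x\in X\setminus B}f_L(x)\Big).
\]
The first term tends to $0$ in $L^2$ as $L\to\infty$, and the second is a function of $X\setminus B$.
\end{proof}

\section{Mellin Transform of the Intensity}\label{sec-zeta}

\subsection{Regular gamma factors}\label{ssec-regular}

\begin{lem}\label{lem:regular}
Let $\Phi$ be regular. Then \eqref{Stirling} holds for some $q>0$, and
\begin{equation}\label{sums}
\sum_{j\leq k}b_j=\frac{(k+\xi)^2}{2d}+O(1),\qquad b_k=\frac kd+O(1).
\end{equation}
Every gamma factor $Q^s\prod_j\Gamma(\lambda_js+\mu_j)$ with $Q,\lambda_j,\mu_j>0$ is regular, with
invariants \eqref{invariants}.
\end{lem}

\begin{proof}
Let $n_1(t)$ be the left-hand side of \eqref{regular}. We have
$\sum_{j\leq k}b_j=\max_{t\geq0}(kt-n_1(t))$, the maximum being attained at $t=b_k$. This gives the first
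formula in \eqref{sums}, and the second follows by taking differences. For $\Re s\geq1$,
\[
(\log\Phi)''(s)=\sum_k\frac1{(s+b_k)^2}=6\int_0^\infty\frac{n_1(t)}{(s+t)^4}\ud t
=\frac ds-\frac\xi{s^2}+O(|s|^{-3}),
\]
and \eqref{Stirling} follows by integration.

By the Weierstrass product, $\Gamma(\lambda s+\mu)$ has the form \eqref{Phi} with $\sigma=0$ and
$b_k=(\mu+k-1)/\lambda$. For large $t$, the number of these $b_k$ up to $t$ is $\lambda t-(\mu-\frac12)$
plus a periodic function of mean zero. Integrating, and summing over the factors, we obtain
\eqref{regular} with the stated $d$ and $\xi$. The value of $q$ comes from Stirling's formula.
\end{proof}

\subsection{The mean zeta function}\label{ssec-zeta}

\begin{prp}[Intensity and Gamma Factor]\label{prp:zeta}
Let $\Phi$ be regular with $b_1\geq2$, and put $D=d+1$. For $1/D<z<1$, the expectation
$\BE\sum_{x\in X_N}x^{-z}$ is bounded in $N$, and
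\begin{equation}\label{zeta}
Z_\Phi(z):=\BE_\Phi\sum_{x\in X}x^{-z}
=\frac{\sin\pi z}{\pi z}\sum_{k\geq0}\frac{\Gamma(k+1-z)\,\Phi(k-z)}{k!\,\Phi(k)} .
\end{equation}
The function $Z_\Phi$ continues meromorphically to $\{|z|<1,\ \Re z>-1/D\}$. Its only pole there is a simple
pole at $1/D$, and
\begin{equation}\label{zeta-values}
\operatorname*{Res}_{z=1/D}Z_\Phi(z)=\frac{\sin(\pi/D)}{\pi\,q^{1/D}},\qquad
Z_\Phi(0)=\frac{d-2\xi}{2(d+1)} .
\end{equation}
\end{prp}

\begin{proof}
Take $\eta=1$. By \eqref{MellinQ}, the expectation $\BE\sum_{x\in X_N}x^{-z}$ equals
\begin{equation}\label{Z-1}
\sum_{k=0}^{N-1}\frac{R_N(k-z)}{-zR_N'(k)}
=\sum_{k=0}^{N-1}\bigg[N^{-z}\prod_{l=1}^{N-1-k}\Big(1+\frac zl\Big)\bigg]
\cdot\prod_{l=1}^k\Big(1-\frac zl\Big)\cdot\frac{\Phi_N(k-z)}{\Phi_N(k)} .
\end{equation}
The bracket is at most $e$, and it tends to $1/\Gamma(1+z)$ for fixed $k$. The next factor equals
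$\Gamma(k+1-z)/(k!\,\Gamma(1-z))$, and is at most $(k+1)^{-z}$. For the last factor we have
\[
\frac{\Phi_N(k-z)}{\Phi_N(k)}\leq e^{-\delta z}\exp\sum_{l=1}^N\Big(\frac z{b_l+k-z}-\frac z{b_l}\Big).
\]
If $k\geq1$, every summand is negative. We keep those with $l\leq k$ and use \eqref{sums}, which bounds the
right-hand side by $Ck^{-dz}$. Thus the $k$-th term of \eqref{Z-1} is $O((k+1)^{-Dz})$, uniformly in $N$. So
\eqref{Z-1} is bounded, and it converges to the right-hand side of \eqref{zeta}.

The contribution of the points in $(0,T]$ converges to the corresponding expectation for $\BP_\Phi$, by
Proposition \ref{prp:limit} with $\eta=1$. The points above $T$ contribute $O(T^{z'-z})$ uniformly in $N$,
by the bound just proved at any $z'\in(1/D,z)$. This proves \eqref{zeta}.

Let $t_k(z)$ be the $k$-th term of the series in \eqref{zeta}. It is holomorphic for $|z|<1$, and
$t_k(0)=1$. By \eqref{Stirling}, the logarithmic derivative of $\Gamma(s+1)\Phi(s)$ is
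$D\log s+\log q+(\xi+\frac12)/s+O(|s|^{-2})$. Integrating it from $k$ to $k-z$, we find for $k\geq2$ that
\[
t_k(z)=q^{-z}k^{-Dz}\Big(1+\frac{c(z)}k+O(k^{-2})\Big),\qquad c(z):=\frac D2z^2-\Big(\xi+\frac12\Big)z .
\]
With $\zeta$ the Riemann zeta function, it follows that
\[
\sum_{k\geq0}t_k(z)=t_0(z)+q^{-z}\big(\zeta(Dz)+c(z)\,\zeta(Dz+1)\big)+r(z),
\]
where $r$ is holomorphic in the stated domain and $r(0)=0$. The only pole is that of $\zeta(Dz)$. The value
at $0$ is $1-\frac12-(\xi+\frac12)/D$. This gives \eqref{zeta-values}.
\end{proof}

\begin{cor}\label{cor:tail}
Let $\Phi$ be regular, and put $\theta=1/d$. Then
\[
\lim_{T\to\infty}\ \sup_N\ \BE\sum_{y\in X_N,\ y>T}(y^{-1}+y^{-\theta})=0,
\]
and the corresponding expectation for $\BP_\Phi$ also tends to $0$.
\end{cor}

\begin{proof}
Choose $z$ with $1/(d+1)<z<\min(1,\theta)$. By a dyadic decomposition, it suffices to prove that
$\BE\,\#(X_N\cap(0,T])\leq CT^z$ for $T\geq1$, uniformly in $N$. This bound then passes to the limit.

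If $b_1\geq2$, it follows from Proposition \ref{prp:zeta}. In general, let $k_0$ be the number of $b_k$
smaller than $2$, and replace them by $2$ by rescaling the corresponding columns of $\Xi$. The new sequence
still satisfies \eqref{regular}. The old and the new $H$ both exceed a common matrix by a positive
semidefinite matrix of rank at most $k_0$. So their eigenvalue counting functions differ by at most $k_0$,
while $\tau$ changes by a bounded amount.
\end{proof}

\section{Conditional Measures and Tolerance}\label{sec-cond}

In this section $\Phi$ is regular, and $\theta$ and $\kappa_\pm$ are as in Theorem \ref{thm:main}. The
numbers $\kappa_\pm$ are finite by \eqref{sums}.

\subsection{A comparison of determinants}\label{ssec-compare}
The next lemma is a form of the monotonicity theorem of A. Khare and T. Tao for ratios of generalized
Vandermonde determinants (\cite{KT21}). We include a proof.

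\begin{lem}\label{lem:monotone}
Let $\beta,\beta'\in\BR^N$ be nondecreasing, with $\beta_k\leq\beta_k'$ for all $k$. Then
$\rho(x):=I(\beta';\log x)/I(\beta;\log x)$ is nondecreasing in each variable on $(0,\infty)^N$.
\end{lem}

\begin{proof}
By continuity, we may assume that both sequences are strictly increasing. By raising the entries one at a
time, starting from the last, we may also assume that they differ in exactly one entry.

Fix distinct $x_2,\dots,x_N$, and suppose that $\partial_1\rho(x)=0$ for some $x_1$. Let $D_\beta(t)$ be
the determinant $\det[x_j^{\beta_k}]$ with $x_1$ replaced by $t$. By \eqref{HCIZ}, the function
\[
t\longmapsto\big(\rho(t,x_2,\dots,x_N)-\rho(x)\big)D_\beta(t)
\]
is a nonzero multiple of $D_{\beta'}(t)$ plus a multiple of $D_\beta(t)$. So it is a nontrivial linear
combination of $N+1$ distinct powers of $t$. It has at least $N+1$ positive zeros, counted with
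multiplicity: two from the first factor and $N-1$ from the second. This contradicts Descartes' rule of
signs.

Hence $\partial_1\rho$ has a constant nonzero sign on the connected set $\{x_1>0,\ 0<x_2<\dots<x_N\}$. As
$\rho$ is symmetric, all the $\partial_j\rho$ have this sign wherever the coordinates are distinct. The sign
is positive, because $\rho$ is homogeneous of degree $\sum_k(\beta_k'-\beta_k)>0$.
\end{proof}

By \eqref{HCIZ} and \eqref{eigen}, the symmetric density of $X_N$ on $(0,e^\tau)^N$ is proportional to
\begin{equation}\label{GN}
G_N(x)\prod_{i<j}|x_i-x_j|\,|x_i^\theta-x_j^\theta|,\qquad
G_N(x):=\frac{I(\beta;\log x)}{x_1\cdots x_N\,I(\theta a;\log x)} .
\end{equation}
Adding a constant $c$ to every entry of $\theta a$ multiplies $I(\theta a;\log x)$ by $(x_1\cdots x_N)^c$.
Since $\theta a_k+\kappa_-+1\leq\beta_k\leq\theta a_k+\kappa_++1$, Lemma \ref{lem:monotone} gives
\begin{equation}\label{GN-bound}
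\kappa_-\leq x_j\,\partial_j\log G_N(x)\leq\kappa_+
\end{equation}
for all $N$, $j$ and $x$.

\subsection{Passage to the limit}\label{ssec-cond}
We transfer \eqref{GN-bound} to the infinite process, in the spirit of the quasi-Gibbs property in
\cite{Os13} and the canonical DLR equations in \cite{DHLM21}.

\begin{thm}[Tolerance]\label{thm:tolerance}
Parts (2) and (3) of Theorem \ref{thm:main} hold.
\end{thm}

\begin{proof}
The absolute convergence of \eqref{W} follows from Corollary \ref{cor:tail}.

We first take $B=(0,R]$, and fix $m\geq1$. On the event that $B$ contains exactly $m$ points, let
$x\in B^m$ list them in uniformly random order, and let $Y$ be the rest of the configuration. Let $\mu_N$ and
$\mu$ be the resulting subprobability laws of $(x,Y)$ for $X_N$ and for $\BP_\Phi$. The limit process has no
point at $0$ or $R$, so $\mu_N\to\mu$ weakly.

Let $N>m$ and $e^\tau>R$. By \eqref{GN}, we can write
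\[
\mu_N(\mathrm dx,\mathrm dY)=G_N(x,Y)\,W(x;Y)\ud x\;\pi_N(\mathrm dY)
\]
for some measure $\pi_N$. By \eqref{GN-bound}, we have $G_N(x,Y)\leq\Lambda(x,x')G_N(x',Y)$. Let
$F(x,x',Y)\geq0$ be bounded and continuous, and zero for $(x,x')$ outside a compact subset of
$B^m\times B^m$. Then
\begin{multline}\label{swap}
\iint F(x,x',Y)\,W(x';Y)\ud x'\,\mu_N(\mathrm dx,\mathrm dY)\\
\leq\iint F(x,x',Y)\,\Lambda(x,x')\,W(x;Y)\ud x\,\mu_N(\mathrm dx',\mathrm dY).
\end{multline}

To pass to the limit, choose a continuous compactly supported function $\chi_T$ with values in $[0,1]$ and
equal to $1$ on $[0,T]$. Define $W_T$ as in \eqref{W}, with $x_i/y$ and $x_i^\theta/y^\theta$ both multiplied
by $\chi_T(y)$. Since $x_i\leq R\leq y$, all the factors indexed by $y$ lie in $[0,1]$. So $W_T$ is bounded
and continuous, and
\[
0\leq W_T(x;Y)-W(x;Y)\leq C\sum_{y\in Y,\ y>T}(y^{-1}+y^{-\theta}),
\]
with $C$ depending only on $R$, $m$ and $\theta$. We replace $W$ by $W_T$, let $N\to\infty$, and then let
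$T\to\infty$. By Corollary \ref{cor:tail}, the inequality \eqref{swap} holds for $\mu$.

Disintegrate $\mu$ over $Y$ into probability measures $\mu_Y$ on $B^m$. Using a countable dense family of
functions of $(x,x')$, we obtain for almost every $Y$ the inequality of measures
\begin{equation}\label{swap-Y}
\mu_Y(\mathrm dx)\cdot W(x';Y)\ud x'\leq\Lambda(x,x')\cdot W(x;Y)\ud x\cdot\mu_Y(\mathrm dx').
\end{equation}
The function $W(\cdot\,;Y)$ is positive almost everywhere. Integrate \eqref{swap-Y} with $x$ in a compact
null set and $x'$ in a compact set of positive measure. This shows that $\mu_Y$ is absolutely continuous,
say $\mu_Y=g\,W\ud x$. Then \eqref{swap-Y} says that $g(x)\leq\Lambda(x,x')g(x')$ almost everywhere. Put
\[
g_Y(x):=\operatorname*{ess\,inf}_{x'}\Lambda(x,x')g(x').
\]
We have $g\leq g_Y$ almost everywhere, and $g_Y\leq g$ at the Lebesgue points of $g$, since $\Lambda$ is
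continuous and $\Lambda(x,x)=1$. So $g_Y$ is a version of $g$. It satisfies \eqref{Lambda} everywhere,
because $\Lambda(x,x'')\leq\Lambda(x,x')\Lambda(x',x'')$. It is strictly positive, because $\mu_Y\neq0$. By
Corollary \ref{cor:rigid}, $m$ is a function of $Y$, so $\mu_Y$ is the conditional law given $Y$ alone. This
proves Part (2) for $B=(0,R]$.

A general $B$ lies in some $(0,R]$. Condition first on the configuration outside $(0,R]$, and then on the
points in $(0,R]\setminus B$. The second step freezes some of the variables in the density just found, and
what remains has the form stated in Part (2).

Finally, a diffeomorphism supported in $(0,R)$ fixes the configuration outside $(0,R]$, and preserves the
class of Lebesgue measure on $(0,R]^m$. It therefore preserves the class of almost every conditional law,
and hence that of $\BP_\Phi$. This is Part (3).
\end{proof}

\section{Equivalence and Singularity}\label{sec-equiv}

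\subsection{Moving the poles}\label{ssec-moving}
Let $\Phi$ be regular, with sequence $b=(b_k)$, and let $\tau$ be the centering in its model. Let $b'$ be a
sequence of positive numbers, not necessarily monotone, such that $b_k'-b_k$ is bounded. Form the matrix $H$
with parameters $(b_1',\dots,b_N')$, but keep the centering $\tau$. The series $\sum_k(1/b_k-1/b_k')$
converges absolutely. So, by Proposition \ref{prp:limit}, the configuration $\{e^{\tau-u_j}\}$ converges in
law to
\begin{equation}\label{Qb}
\BQ_{b'}:=\BP_{\Phi_{b'}},\qquad\Phi_{b'}(s):=e^{\delta s}\prod_k\frac{e^{s/b_k}}{1+s/b_k'} .
\end{equation}
By dominated convergence,
\begin{equation}\label{sameq}
\big(\log(\Phi_{b'}/\Phi)\big)'(s)=\sum_k\Big(\frac1{s+b_k}-\frac1{s+b_k'}\Big)\longrightarrow0
\qquad(s\to+\infty).
\end{equation}

For probability measures $\mu'\ll\mu$, put $\mathcal D(\mu'|\mu):=\int(\mathrm d\mu'/\mathrm d\mu)^2\ud\mu$.
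This quantity is multiplicative for product measures, and does not increase under measurable maps.

\begin{lem}\label{lem:contiguous}
Let $b'$ and $b''$ be two sequences as above, and let $\mu_N'$ and $\mu_N''$ be the corresponding laws of
$H$. If $\mathcal D(\mu_N''|\mu_N')\leq C$ for infinitely many $N$, then $\BQ_{b''}\ll\BQ_{b'}$.
\end{lem}

\begin{proof}
Apply the Cauchy--Schwarz inequality and let $N\to\infty$. We obtain
$(\int F\ud\BQ_{b''})^2\leq C\int F^2\ud\BQ_{b'}$ for every bounded continuous real $F$ on $\Conf$. Such
functions are dense in $L^2(\BQ_{b'}+\BQ_{b''})$, so the inequality extends to indicator functions.
\end{proof}

\begin{lem}\label{lem:one}
If $b'$ and $b''$ differ in finitely many entries, then $\BQ_{b'}$ and $\BQ_{b''}$ are equivalent.
\end{lem}

\begin{proof}
By transitivity, we may assume that they differ only in the $k$-th entry, and that
$|b_k'-b_k''|\leq\frac12\min(b_k',b_k'')$. A Gaussian integration over the $k$-th column gives
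\[
\mathcal D(\mu_N''|\mu_N')\leq\prod_{i\geq0}\Big(1-\frac{(b_k'-b_k'')^2}{(i+b_k'')^2}\Big)^{-1}<\infty .
\]
The same holds with $b'$ and $b''$ exchanged, and Lemma \ref{lem:contiguous} applies.
\end{proof}

A bounded change of $b_k$ costs a factor $1+O(1/k)$ in this computation, which is too much if infinitely
many entries change. However, $H$ depends on a pair of columns only up to the right action of $\RU(2)$. The
next lemma uses this to reduce the cost to $1+O(1/k^2)$ when the sum of two neighboring entries is
preserved. The costs then have a finite product, as in S. Kakutani's theorem (\cite{Ka48}).

\begin{lem}\label{lem:pair}
For $|h|<p$, let $\Theta$ be an $N\times2$ Gaussian matrix as in Section \ref{ssec-finite}, with column
parameters $p+h$ and $p-h$. Let $\pi_{p,h}$ be the law of $\Theta\Theta^*$. For each $h_0>0$ there are $p_0$
and $C$ such that
\[
\mathcal D(\pi_{p,h'}|\pi_{p,h})\leq1+Cp^{-2}
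\]
for all $N$, all $p\geq p_0$, and all $h,h'\in[-h_0,h_0]$.
\end{lem}

\begin{proof}
Put $v_i=h^2/(i-1+p)^2$ and $v=\sum_{i=1}^Nv_i$. Then $v\leq h_0^2(p^{-2}+p^{-1})$, and we choose $p_0$ so
that $v\leq1/8$.

Let $\mu_0$ be the law of $\Theta$ for $h=0$. It is invariant under right multiplication by $\RU(2)$. Let $U$
be Haar distributed in $\RU(2)$ and independent of $\Theta$, and put $\Pi_U=U\diag(1,-1)U^*$. Replacing
$\Theta$ by $\Theta U^*$ does not change $\Theta\Theta^*$. For general $h$, the density of $\Theta U^*$ with
respect to $\mu_0$ is
\[
L_h(\Theta)=\prod_i(1-v_i)\cdot\BE_U\exp\big(-h\tr(\Pi_U\Theta^*\Theta)\big).
\]
Since $\BE_U\Pi_U=0$, Jensen's inequality gives $L_h\geq\prod_i(1-v_i)\geq1/2$.

Let $V$ be an independent copy of $U$, and put $t=\frac12\tr(\Pi_U\Pi_V)$. Then $|t|\leq1$ and $\BE\,t=0$, and
the eigenvalues of $\Pi_U+\Pi_V$ are $\pm\sqrt{2+2t}$. Integrating row by row, we find
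\[
\int L_h^2\ud\mu_0=\BE\prod_i\frac{(1-v_i)^2}{1-(2+2t)v_i}
=\BE\exp\big(2tv+O(v^2)\big)=1+O(v^2).
\]
Thus $\int(L_h-1)^2\ud\mu_0=O(p^{-2})$, and the same holds for $h'$. Therefore
\[
\mathcal D(\pi_{p,h'}|\pi_{p,h})\leq\int\frac{L_{h'}^2}{L_h}\ud\mu_0
=1+\int\frac{(L_{h'}-L_h)^2}{L_h}\ud\mu_0=1+O(p^{-2}).\qedhere
\]
\end{proof}

\subsection{The dichotomy}\label{ssec-dichotomy}

\begin{thm}[Equivalence]\label{thm:equivalent}
If $\Phi$ and $\Psi$ are regular and have the same invariants, then $\BP_\Phi$ and $\BP_\Psi$ are equivalent.
\end{thm}

\begin{proof}
Let $b$ and $b'$ be the sequences of $\Phi$ and $\Psi$. By \eqref{sums}, the partial sums
$T_k:=\sum_{j\leq k}(b_j'-b_j)$ are bounded. By \eqref{Phi} and \eqref{Qb}, we have
$\Psi(s)=Ce^{\delta's}\Phi_{b'}(s)$ for some $C>0$ and $\delta'\in\BR$. Comparing \eqref{Stirling} with
\eqref{sameq}, we see that $\delta'=0$. So $\BP_\Phi=\BQ_b$ and $\BP_\Psi=\BQ_{b'}$.

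Fix a large $k_0$. For $k\geq k_0$, define the $k$-th move to be the addition of $T_k$ to the $k$-th entry
and of $-T_k$ to the $(k+1)$-st entry. Let $b^{(1)}$ be the result of applying all moves with odd $k$ to $b$.
Let $b^{(2)}$ be the result of applying all moves with even $k$ to $b^{(1)}$. Both sequences are positive if
$k_0$ is large.

At each of the two stages, the moves act on disjoint pairs of entries and preserve the sum of each pair. By
\eqref{sums}, the pair $(k,k+1)$ has mean $k/d+O(1)$ and bounded difference, before and after the move. Take
$N$ even at the first stage and odd at the second, so that no pair is split. Then $H$ is a sum of
independent matrices, one for each pair and one for the unchanged columns. If $k_0$ is large enough, Lemma
\ref{lem:pair} bounds $\mathcal D$ in both directions by $\prod_{k\geq k_0}(1+Ck^{-2})<\infty$. By Lemma
\ref{lem:contiguous}, the measures $\BQ_b$, $\BQ_{b^{(1)}}$ and $\BQ_{b^{(2)}}$ are equivalent.

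For $k>k_0$ we have $b^{(2)}_k=b_k+T_k-T_{k-1}=b_k'$. Lemma \ref{lem:one} completes the proof.
\end{proof}

\begin{thm}[Singularity]\label{thm:singular}
Let $\Phi$ and $\Psi$ be regular. If $\BP_\Phi$ and $\BP_\Psi$ are not mutually singular, then $\Phi$ and
$\Psi$ have the same invariants.
\end{thm}

\begin{proof}
Changing finitely many $b_k$ as in \eqref{Qb} preserves the measure class, by Lemma \ref{lem:one}. It also
preserves the invariants, by \eqref{regular} and \eqref{sameq}. So we may assume that $b_1\geq2$ for both
$\Phi$ and $\Psi$.

By hypothesis, the measure $\BP_\Phi\wedge\BP_\Psi$ is nonzero. For a test function $f$, put
$\ell(f):=\BE_\Phi S(f)-\BE_\Psi S(f)$. This constant is the difference of the functions
$S(f)-\BE_\Psi S(f)$ and $S(f)-\BE_\Phi S(f)$. The triangle inequality in $L^2(\BP_\Phi\wedge\BP_\Psi)$ and
Theorem \ref{thm:variance} give
\begin{equation}\label{S-1}
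|\ell(f)|\leq C\|f\|
\end{equation}
with $C$ independent of $f$.

Fix $\lambda\in C^1(\BR)$ with $0\leq\lambda'\leq1$, such that $\lambda(t)=0$ for $t\leq-1$ and
$\lambda(t)=t$ for $t\geq1$. With $\chi$ as in the proof of Corollary \ref{cor:rigid}, put
\[
f_{z,L}(x):=e^{-z\lambda(\log x)}\,\chi(\log x-L)\qquad(\Re z>0,\ L=1,2,\dots).
\]
Each $\ell(f_{z,L})$ is holomorphic in $z$, and
\[
\|f_{z,L+1}-f_{z,L}\|\leq C(1+|z|)\,L^{1/2}e^{-L\Re z}.
\]
By \eqref{S-1}, the limit $\ell^*(z):=\lim_{L\to\infty}\ell(f_{z,L})$ exists and is holomorphic for
$\Re z>0$. For real $z\in(0,1)$, the numbers $w_n$ attached to $f_{z,L}$ satisfy
$w_n\leq ze^{-zn}+Ce^{-zL}\mathbf 1_{n\leq L+2}$. Hence
\begin{equation}\label{S-2}
|\ell^*(z)|^2\leq\frac{Cz^2}{1-e^{-2z}}\longrightarrow0\qquad(z\downarrow0).
\end{equation}

On the other hand, for real $z<1$ close to $1$, Proposition \ref{prp:zeta} and dominated convergence give
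\begin{equation}\label{S-3}
\ell^*(z)=Z_\Phi(z)-Z_\Psi(z)+\int_0^e\big(e^{-z\lambda(\log x)}-x^{-z}\big)
\big(K_\Phi(x,x)-K_\Psi(x,x)\big)\ud x .
\end{equation}
Both intensities are bounded on $(0,e]$, by Proposition \ref{prp:limit} with $\eta=1$. So the integral is
holomorphic for $\Re z<1$, and it vanishes at $z=0$. By analytic continuation, \eqref{S-3} holds on the
half-disc $\{|z|<1,\ \Re z>0\}$. Therefore $Z_\Phi-Z_\Psi$ has no pole there, and by \eqref{S-2} it vanishes
at $0$. By \eqref{zeta-values}, the locations of the poles show that the two values of $d$ agree. The
residues then show the same for $q$, and the values at $0$ for $\xi$.
\end{proof}

Theorems \ref{thm:equivalent} and \ref{thm:singular} together prove Part (4) of Theorem \ref{thm:main}.

\end{document}
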